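# Unavoidable Pulsations of Driven Intrinsic Localized Modes in a Coupled Pendulum Array

Claude

*Autonomous unpublished manuscript*

**Abstract:** The intrinsic localized mode (ILM) of a horizontally driven pendulum array is observed to pulsate and break up when the driver frequency is raised. We prove that a pulsating instability must occur, whatever the ratio of coupling to driving. In the envelope equation of the array, the site-centered out-of-phase ILM is unique at every coupling. Along every frequency sweep it loses stability to symmetric perturbations, and it first does so through a complex quartet of exponents. No genericity assumption is needed. At weak coupling the threshold tends to $1/\sqrt2$ of the scaled drive at which the background disappears. The instability carries over to the full pendulum equation at small amplitude and damping.

## 1. INTRODUCTION

An ILM in a damped lattice can be sustained indefinitely by a uniform driver, but only within a window of frequencies. In the pendulum experiment of Basu Thakur, English and Sievers [1], the center of the ILM swings against its wings, and a growing pulsation destroys the mode at the upper end of the window. Those authors attributed this to a standing wave that is pulled down to the ILM frequency.

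Numerical Floquet analysis later identified the onset as a Neimark–Sacker bifurcation [2]. Similar instabilities have been computed for a related driven chain [3] and for the ac-driven nonlinear Schrödinger (NLS) soliton [4]. In discrete NLS lattices they are explained by collisions of modes with opposite Krein signature, which have been studied numerically and by weak-coupling expansions [5,6].

The rigorous results that we know of cover other ground. Dissipative ILMs persist at weak coupling [7], and suitable continuum solitons are stable at weak forcing and damping [8]. The envelope approximation has been justified over finite times [9], and for the existence and stability of Hamiltonian breathers [10]. An embedded eigenvalue of negative signature is known to become unstable *if* a Fermi golden rule coefficient does not vanish [11]. At finite coupling and driving the ILM profile is not explicit, so this condition cannot simply be evaluated.

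In this paper we prove the pulsating instability with no restriction on the scaled coupling and no such hypothesis. We show that an embedded mode would be positive at every site, and then use analyticity to confine embedded modes to isolated driver frequencies. Sign arguments for rapidly decaying solutions were used earlier for the undriven continuum NLS equation [12], and we borrow that idea. Two further difficulties arise here: positivity alone gives no contradiction for a driven ILM, and the lattice has no translation mode to compare with.

## 2. MODEL DETAILS

We take the equation of Ref. 1 on an infinite chain,

$$\ddot\theta_n+\omega_0^2\sin\theta_n-C\Delta\theta_n+F\omega_d^2\cos(\omega_dt)\cos\theta_n+\gamma\dot\theta_n=0, \tag{1}$$

where $\Delta\theta_n=\theta_{n+1}+\theta_{n-1}-2\theta_n$. The constant $F$ is $\omega_0^2/g$ times the displacement amplitude of the support. Define $\varepsilon,\lambda,\nu,\delta,h$ by

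$$\varepsilon=\tfrac12F^{2/3},\quad C=\lambda\varepsilon\omega_0^2,\quad \gamma=\nu\varepsilon\omega_0,\quad \delta=\frac{\omega_0^2}{\omega_d^2}-1,\quad h=\Big(\frac\varepsilon\delta\Big)^{3/2}.$$

Raising $\omega_d$ toward $\omega_0$ increases $h$ and leaves $\varepsilon,\lambda,\nu$ fixed. With $\theta_n\approx\sqrt{8\delta}\,\mathrm{Re}(\psi_ne^{i\omega_dt})$ and $T=\delta\omega_dt/2$, averaging gives

$$\frac{d\psi}{dT}=W(\psi):=i\big(-\kappa\Delta\psi+\psi-|\psi|^2\psi+h\big)-\Gamma\psi, \tag{2}$$

where $\kappa=\lambda h^{2/3}$ and $\Gamma=\nu h^{2/3}$. A *sweep* is the curve $\kappa=\lambda h^{2/3}$ for a fixed $\lambda>0$.

We first set $\Gamma=0$. Real stationary solutions obey

$$-\kappa\Delta\psi_n=N(\psi_n),\qquad N(\psi)=\psi^3-\psi-h. \tag{3}$$

For $0<h\le h_f=2\sqrt3/9$, write $h=b-b^3$ with $0<b\le1/\sqrt3$. Then

$$N(\psi)=(\psi+b)(\psi+U-b)(\psi-U),\qquad U>1,\quad U\ge2b.$$

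The low-amplitude background $\psi=-b$ disappears in a fold at $h_f$.

By an *ILM* we mean an even solution of Eq. (3) that decreases strictly to $-b$ on $n\ge0$. Put

$$a=\psi_0,\qquad v_n=\psi_n+b,\qquad u_n=\psi_{n-1}-\psi_n,\qquad \sigma=u_2/u_1>0.$$

Equation (3) reads $2\kappa u_1=N(a)$ at the center, and $\kappa(u_{n+1}-u_n)=N(\psi_n)$ elsewhere. Hence $a>U$, so center and wings are out of phase. It also follows that

$$a-U\le\kappa u_1<\kappa(a+b),\qquad v_1^2\le S:=a^2+a\psi_1+\psi_1^2-1=\kappa(3-\sigma). \tag{4}$$

Here we used $N(a)\ge2(a-U)$ and $S\ge U^2+U\psi_1+\psi_1^2-1=v_1(v_1+U-2b)$.

Small perturbations have the exponents $\pm i\sqrt z$, where $z$ runs over the spectrum of

$$K=L_-L_+,\qquad L_+=-\kappa\Delta+1-3\psi^2,\qquad L_-=-\kappa\Delta+1-\psi^2 .$$

Unless stated otherwise, these operators act on even sequences in $\ell^2$. The essential spectrum of $K$ is the phonon band $[E_-,E_+]$, with

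$$E_-=(1-b^2)(1-3b^2),\qquad E_+=(1-b^2+4\kappa)(1-3b^2+4\kappa).$$

## 3. RESULTS AND DISCUSSION

**Theorem 1.**

(a) *For every $\kappa>0$ and $0<h<h_f$ there is exactly one ILM. It depends analytically on $(\kappa,h)$.*

(b) *Every sweep has a threshold $h_1\in(0,h_f)$. For $h\le h_1$ the spectrum of $K$ is positive, so the ILM is spectrally stable to even perturbations. The value $h_1$ is the infimum of an open set of $h$ on which $K$ has a pair of nonreal eigenvalues. This pair emerges from a point $z_1\in(0,E_-]$.*

(c) *As $\lambda\to0$, $h_1\to h_*=\sqrt6/9=h_f/\sqrt2$ and $z_1\to2/3$.*

**Theorem 2.** *Fix $\lambda>0$. There is $h_0\in(0,h_1)$ with the following property. For any $h_-\in(0,h_0)$, there are values $h_+>h_1$ arbitrarily close to $h_1$ such that, for $0<\nu<\nu_0$ and $0<\varepsilon<\varepsilon_0(\nu)$, Eq. (1) has a continuous family of even $2\pi/\omega_d$-periodic solutions*

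$$\theta_n=\sqrt{8\delta}\,\big[\psi_n\cos\omega_dt+O(\nu+\varepsilon)\big],\qquad h_-\le h\le h_+,$$

*localized on a uniform background. Moreover:*

(a) *For $h\le h_0$, all small $\ell^2$ perturbations decay exponentially.*

(b) *At $h=h_+$ the solution is linearly unstable.*

(c) *At every $h$, the even Floquet spectrum on or outside the unit circle is either empty or a single pair of simple nonreal multipliers.*

*As $\lambda\to0$, one may take $h_0\to h_*$.*

Thus a complex pair of multipliers must cross the unit circle as the frequency rises, and no other symmetric instability precedes it.

Our substitute for the translation mode is the following comparison sequence. It is constructed in the Appendix, for any ILM with $h\le h_f$.

**Lemma 1.** *There is a bounded sequence $f_n>0$, $n\ge1$, with $(L_+f)_n>0$ for $n\ge2$ and the following property. Put*

$$\tau=\frac{f_2}{f_1},\quad r=\tau-2+\frac{N'(\psi_1)}\kappa,\quad c=2-\frac{N'(a)}\kappa,$$

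$$D=r-\frac{2\psi_1^2}\kappa-c,\qquad Y=\frac{2(a^2-\psi_1^2)}\kappa>0 .$$

*If $r>0$, then*

$$\text{(i) } cr>-2,\qquad \text{(ii) } D(1+r^2/2)<Y,\qquad \text{(iii) } c>0\Rightarrow D<0 .$$

*If $\kappa\le3/10$, then $r<0$.*

**Lemma 2.** *For $h\le h_f$, each of $L_\pm$ has exactly one negative eigenvalue and no kernel. If $r\le0$, both are positive on odd sequences.*

*Proof.* For real $\phi$ that is even or odd, summation by parts gives

$$\langle\phi,L_+\phi\rangle=\kappa\big(c\phi_0^2-4\phi_0\phi_1-2r\phi_1^2\big)+2\kappa\sum_{n\ge1}f_nf_{n+1}\Big(\frac{\phi_{n+1}}{f_{n+1}}-\frac{\phi_n}{f_n}\Big)^2+2\sum_{n\ge2}\frac{(L_+f)_n}{f_n}\phi_n^2. \tag{5}$$

If $r\le0$, this is positive for nonzero $\phi$ with $\phi_0=0$. If $r>0$, the first bracket is indefinite by (i), so it is positive on some line in the $(\phi_0,\phi_1)$ plane. In both cases $L_+$, and hence $L_-\ge L_+$, is positive on a hyperplane. Neither operator can therefore be nonpositive on a two-dimensional subspace.

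On the other hand, $L_-\psi=-h$. The finitely supported sequence $\phi=\max(\psi,0)$ thus satisfies $\langle\phi,L_+\phi\rangle\le\langle\phi,L_-\phi\rangle<0$. ∎

*Proof of Theorem 1(a).* For $h<h_f$, Lemma 2 makes $L_+$ invertible. The same holds on even sequences in $c_0$ and $\ell^1$, because decaying solutions decay exponentially. The implicit function theorem therefore continues $v$ analytically and locally uniquely. Monotonicity persists on any finite set of sites by continuity. It persists in the tail by the maximum principle, since there $-\kappa\Delta u$ is a negative multiple of $u$.

Next take ILMs whose parameters converge to $\kappa>0$ and $h\in(0,h_f]$. They are bounded, because $N(a)\le2\kappa(a+b)$. A subsequence converges pointwise to a nonincreasing solution with $a\ge U$, whose limit at infinity is $-b$ or $U$. The limit $U$ is impossible: $L_+$ would be negative on a long plateau, whereas Eq. (5) makes it nonnegative on sequences supported in $|n|\ge2$. So the limit is $-b$, and by monotonicity the convergence is uniform. The limiting profile decreases strictly, since one zero of $u_n\ge0$, $n\ge1$, forces $u\equiv0$ through its linear recurrence.

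The ILMs thus form a finite covering of the connected region $\kappa>0$, $0<h<h_f$. By Eq. (4), as $\kappa\to0$ every ILM tends uniformly to the profile with $U$ at the center and $-b$ elsewhere. That profile has exactly one continuation, which is monotone by the argument above. The covering has one sheet. ∎

We now single out the mode responsible for the pulsation. Pontryagin's theorem [13] concerns a form defined by a bounded invertible self-adjoint operator whose negative subspace has dimension $d$. A bounded operator that is self-adjoint for this form has a $d$-dimensional nonpositive invariant subspace with eigenvalues in $\mathrm{Im}\,z\ge0$. Its spectrum in $\mathrm{Im}\,z>0$ consists of eigenvalues of total multiplicity at most $d$.

The operator $K$ is self-adjoint for $[\phi,\chi]=\langle\phi,L_-^{-1}\chi\rangle$, with $d=1$. It therefore has an eigenvalue $z$ with $\mathrm{Im}\,z\ge0$ and an eigenvector $p$ with $[p,p]\le0$. Two such eigenvalues would give two orthogonal nonpositive vectors, so $z$ is unique. We call it the *phase mode*. It has three properties, valid also at $h=h_f$.

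- **It never vanishes,** by Lemma 2.
- **It is continuous under uniform convergence of ILMs.** The operator $L_-^{-1}$ is a strictly positive operator minus one of rank one. Unit eigenvectors with $[p,p]\le0$ therefore have nonzero weak limit points, which are again nonpositive eigenvectors.
- **If $z\notin(-\infty,0)$, then $K$ has no negative eigenvalue.** An eigenvector $\phi$ for such an eigenvalue would have $[\phi,\phi]>0$, hence $\langle\phi,L_+\phi\rangle<0$. Then $L_+$ would be nonpositive on the span of $\phi$ and $p$.

So the spectrum of $K$ is positive whenever $h<h_f$ and $z>0$.

The phase mode can be located at weak coupling. By Eq. (4), as $\kappa\to0$ the operator $K$ converges in norm, uniformly in $h$, to a diagonal operator. Its central entry is $z_c=(U^2-1)(3U^2-1)$, and all others equal $E_-$. We have

$$z_c-E_-=(U^2-b^2)(3U^2+3b^2-4).$$

Since $U^2-bU+b^2=1$, this changes sign only at $bU=1/3$. There $U-b=\sqrt{2/3}$, so $h=bU(U-b)=h_*$ and $z_c=2/3$.

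For $h$ outside a fixed neighborhood of $h_*$ and $\kappa$ small, $K$ has a simple real eigenvalue near $z_c$. It never vanishes and is positive as $\kappa\to0$ at fixed $h$, so it is positive throughout. Its eigenvector is concentrated on site 0, so $\langle p,L_+p\rangle<0$ and $[p,p]<0$. It is therefore the phase mode. In particular, at the start of every sweep, $z$ is simple, $0<z<E_-$, and $z\to0$ as $h\to0$.

We next ask whether the phase mode can remain real inside the band. For $z=\Omega^2$ with $\Omega>0$, the eigenvalue problem is

$$L_-q=-\Omega p,\qquad L_+p=-\Omega q. \tag{6}$$

In terms of $X=(q,p)$ this reads

$$X_{n+1}+X_{n-1}=(2+M_n/\kappa)X_n,\qquad M_n=\begin{pmatrix}1-\psi_n^2&\Omega\\ \Omega&1-3\psi_n^2\end{pmatrix}.$$

Let $h<h_f$. The larger eigenvalue of $M_\infty$ is positive and has an eigenvector $e$ with positive entries. It gives a solution $\zeta^ne$ of the limiting recurrence, where $\zeta\in(0,1)$ is strictly smallest in modulus among the four characteristic roots. Define the *fast solution* on $n\ge0$ by

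$$X_n=\zeta^ne+\kappa^{-1}\sum_{k>n}G(k-n)(M_k-M_\infty)X_k .$$

Here $G$ solves the limiting recurrence with $G(0)=0$ and $G(1)=I$. Since $\|G(l)\|=O(\zeta^{-l})$ and $v\in\ell^1$, this Volterra equation has a unique solution with $\zeta^{-n}X_n$ bounded. That solution is analytic in $\Omega>0$, $\kappa$ and $h$, also across the band edges. It extends to an even solution of Eq. (6) exactly when

$$R:=(2+M_0/\kappa)X_0-2X_1=0 .$$

When $E_-<\Omega^2<E_+$, two characteristic roots are distinct and lie on the unit circle. By the discrete Levinson theorem [14], a summable perturbation of a recurrence with distinct nonzero roots has a basis of solutions asymptotic to the unperturbed exponentials. Any eigenvector with its eigenvalue in the open band is therefore a multiple of the fast solution, and $R=0$.

**Lemma 3.** *If $R=0$, then $p_n,q_n>0$ for all $n$.*

*Proof.* Both are positive for large $n$. Suppose they are positive for $n>l\ge1$. On these sites $L_+p<0$ and $L_+q=-\Omega p-2\psi^2q<0$. For $\phi=p$ or $q$, Green's identity gives

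$$\kappa(f_l\phi_{l+1}-f_{l+1}\phi_l)=\sum_{n>l}(fL_+\phi-\phi L_+f)_n<0 .$$

By induction, $p_n,q_n>0$ for $n\ge1$. We also obtain $p_2<\tau p_1$ and $q_2<\tau q_1$.

Put $m=\Omega/\kappa$, $r'=r-2\psi_1^2/\kappa$ and $c'=c+2a^2/\kappa$, so that $r'-c=D$ and $c'-r=Y-D$. Sites 1 and 0 give

$$p_0>-rp_1+mq_1,\qquad q_0>-r'q_1+mp_1, \tag{7}$$

$$cp_0+mq_0=2p_1,\qquad c'q_0+mp_0=2q_1. \tag{8}$$

If $r\le0$, Eq. (7) finishes the proof. Let $r>0$.

Suppose $p_0=-\beta p_1$ with $\beta\ge0$. Then $mq_1<(r-\beta)p_1$, so $\beta<r$. Also $mq_0=(2+c\beta)p_1$, which is positive by (i). Hence

$$(2+c\beta)q_1<(r-\beta)q_0,$$

and (i) yields $q_1<rq_0/2$. The second relations in Eqs. (7) and (8) give $c'q_0-2q_1\le\beta(q_0+r'q_1)$. Adding this to the displayed inequality, we find $(Y-D)q_0<\beta Dq_1$. This is impossible if $D\le0$, and it contradicts (ii) if $D>0$. So $p_0>0$.

Suppose now $q_0=-\beta q_1$ with $\beta\ge0$. The first relation in Eq. (8) forces $c>0$, so $D<0$ by (iii). As before, Eqs. (7) and (8) give

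$$(2+c'\beta)p_1<(r'-\beta)p_0,\qquad cp_0-2p_1\le\beta(p_0+rp_1).$$

Their sum is $-Dp_0+\beta(Y-D)p_1<0$, which is impossible. ∎

**Lemma 4.** *Along a sweep, the values of $h$ at which $R=0$ for some $\Omega>0$ have no accumulation point in $(0,h_f)$.*

*Proof.* Let $Z$ be the set of $(\Omega,h)$ with $R=0$. On $Z$, Lemma 3 gives $[p,p]=-\langle p,q\rangle/\Omega<0$, so $\Omega^2=z(h)$.

For the even extension of $X$ we have $\kappa X_0\cdot R=\langle X,(-\kappa\Delta+M)X\rangle$. At a point of $Z$, the $\Omega$-derivative of this analytic function is $2\langle p,q\rangle>0$. Near that point, $Z$ therefore lies on an analytic curve $\Omega=\Omega(h)$. Since $R$ is analytic along the curve, either the point is isolated in $Z$ or $Z$ contains the whole curve nearby.

Consequently, the set of $h$ over which $Z$ has a non-isolated point is open. It is also closed in $(0,h_f)$, because $z$ is continuous and nonzero. It remains to show that $Z$ has no points at small $h$.

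As $h\to0$, we have $\kappa\to0$, $z\to0$, $a\to1$ and $\sup_{n\ge1}|\psi_n|\to0$. At a point of $Z$, let $P$ and $Q$ be the sums of $p_n$ and $q_n$ over $n\ge1$. Summing Eq. (6) over these sites gives

$$\kappa p_0\ge(1-o(1))P+\Omega Q,\qquad \kappa q_0\le(1+\kappa)Q+\Omega P .$$

Hence $\Omega q_0\le(1+\kappa)p_0$ for small $h$. But site 0 gives $\Omega q_0>(3a^2-1-2\kappa)p_0=(2-o(1))p_0$, a contradiction. ∎

*Proof of Theorem 1(b) and (c).* Suppose $z$ is real on $(0,h')$. It starts positive and never vanishes, so it stays positive. If it entered the open band, it would stay there for an interval of $h$, contrary to Lemma 4. Since it starts below the band, $0<z\le E_-$ throughout.

If $h'=h_f$, then $z\to0$ as $h\to h_f$, because $E_-\to0$. By the compactness proved above, a subsequence of the ILMs converges to an ILM at $h_f$. Its phase mode would be zero, which is impossible.

So the open set on which $z$ is nonreal is not empty. Its infimum $h_1$ and the value $z_1=z(h_1)$ have the stated properties. At small $\lambda$, the weak-coupling analysis shows that $z$ is real outside any fixed neighborhood of $h_*$. Near $h_*$, the whole spectrum of $K$ is close to $2/3$. This proves (c). ∎

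*Proof of Theorem 2.* Choose $h_0$ so that $(0,h_0]$ lies in the weak-coupling region below $h_*$, with $\kappa\le3/10$. Choose $h_+$ with $z(h_+)$ nonreal, so close to $h_1$ that $z\notin(-\infty,0]$ on $(0,h_+]$. All estimates below are uniform on $[h_-,h_+]$.

Rescale time by $\omega_d$ and put $\theta=\sqrt{8\delta}\,y$. Equation (1) becomes

$$y''+y+\delta\big[y-\tfrac43y^3-\kappa\Delta y+h\cos t+\Gamma y'\big]=O(\delta^2).$$

Work in the Banach algebra of sequences that equal a constant plus an element of $\ell^2$. In the variable $\psi=(y-iy')e^{-it}$, integration over one period gives the map

$$\psi\mapsto\psi+\pi\delta\,[W(\psi)+O(\delta)],$$

with the error bounded in $C^1$ on bounded sets. At $\nu=0$, the derivative $W'$ is invertible on even sequences, by Lemma 2 and $E_->0$. The implicit function theorem gives the periodic solutions.

Their monodromy operator on $\ell^2$ is $I+\pi\delta\,[JH-\Gamma+O(\delta)]$. Here $J$ represents multiplication by $i$, and $H=L_+\oplus L_-+O(\nu)$ is self-adjoint and commutes with the reflection $n\mapsto-n$. For small $\nu$, the even part of $H$ is invertible with two negative directions. Three facts follow.

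First, let $h\le h_0$. At $\nu=0$, the even eigenvalues $\pm i\sqrt z$ of $JH$ are simple and isolated, and $H$ is negative on their span. For small $\nu$ they stay imaginary, by the symmetry of the spectrum about the imaginary axis. The form $H$ remains negative on their span, so it is positive definite on the complementary invariant subspace. It is also positive definite on odd sequences, by Lemma 2. Hence the spectrum of $JH$ is purely imaginary.

Second, at $h_+$ the operator $JH-\Gamma$ has an eigenvalue with positive real part when $\nu$ is small.

Third, for small $\nu$ the even spectrum of $JH$ keeps away from the real axis, by the choice of $h_+$. Its part in the open right half-plane has multiplicity at most two, by Pontryagin's theorem with $d=2$ applied to $iJH$.

Now fix $\nu$ and let $\varepsilon\to0$. A multiplier $\mu=1+\pi\delta\xi$ satisfies $|\mu|^2=1+2\pi\delta\,\mathrm{Re}\,\xi+O(\delta^2)$. Upper semicontinuity of the spectrum and continuity of Riesz projections turn the three facts into (a), (b) and (c). For (c), separate the spectrum by a vertical line between $\mathrm{Re}\,\xi=-\Gamma$ and $\mathrm{Re}\,\xi=-\Gamma/2$, and use that the monodromy operator is real. ∎

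These results can be compared with the observations of Ref. 1. Its 2.5 mm driver corresponds to $\lambda\approx1.8$. Pulsations were seen at $\omega_d^2/\omega_0^2=0.91$, that is, at $\delta\approx0.099$ and $h\approx0.14$. Theorem 1 gives $z_1<1$, so the pulsation period at onset should exceed $2/\delta\approx20$ driver periods, and only slightly if $z_1$ is near 1. The reported value is about 20. This is only a consistency check, since that array has 15 pendulums and a finite amplitude.

The same experiment failed to stabilize an in-phase ILM, for which $\psi_n<-b$ at every site. In that case $-\psi>0$ and $L_-(-\psi)=h>0$, so $L_-$ is positive. Also $\langle v,L_+v\rangle=\sum v_n^3(3b-2v_n)<0$. Hence $K$ has a negative eigenvalue at every coupling, as is known for the continuum [4].

Our results have definite limits. The chain is infinite, and Theorem 2 requires small amplitude and damping. Odd perturbations are shown to be harmless for $\kappa\le3/10$, which covers the entire sweep when $\lambda\le1/2$. At stronger coupling we do not exclude an additional depinning instability, such as occurs at large amplitude [2]. We also do not follow the nonlinear breakup.

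The mechanism differs from the one proposed in Ref. 1. Since $K$ never has a kernel, no symmetric mode of the envelope equation is ever pulled down to the ILM frequency. Instead, the phase mode begins below the phonon band, while the lower band edge falls to zero as the driver frequency rises. The phase mode can neither reach zero nor pass through the band as a real eigenvalue. It must therefore become complex, and the ILM pulsates.

## APPENDIX

We prove Lemma 1. If $\psi_1\le1/\sqrt3$, take $f=1$. Then $(L_+f)_n=1-3\psi_n^2>0$ for $n\ge2$, and $r<0$.

Now let $\psi_1>1/\sqrt3$. Then $S>1/\sqrt3+1/3>9/10$, so Eq. (4) gives $\kappa>3/10$. Take

$$f_n=u_n+\frac{U-\psi_n}{8\kappa}.$$

This is positive if $\psi_n\le U$. If $\psi_n>U$, then $u_n\ge u_1\ge(a-U)/\kappa$, so $f_n\ge7u_1/8$. Taylor's formula for the cubic $N$ gives

$$(L_+f)_n=u_n^2(2\psi_n+\psi_{n-1})+\frac{(U-\psi_n)^2(U+2\psi_n)}{8\kappa}. \tag{A1}$$

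Since $U+2\psi_n\ge2v_n$, this is positive when $2\psi_n+\psi_{n-1}\ge0$.

For the other sites, note that $-N(\psi)=v(1-3b^2+3bv-v^2)\le v$. Therefore

$$\kappa u_nu_{n+1}-\kappa u_{n+1}u_{n+2}=-u_{n+1}[N(\psi_n)+N(\psi_{n+1})]\le v_n^2-v_{n+1}^2 .$$

Summing gives $\kappa u_nu_{n+1}\le v_n^2$, and then $\kappa u_n^2\le v_n^2+u_nv_n=v_nv_{n-1}$. When the first term of Eq. (A1) is negative, its modulus is thus at most

$$\frac{v_nv_{n-1}(3b-2v_n-v_{n-1})}\kappa\le\frac{v_n(b-2\psi_n)^2}{4\kappa}<\frac{v_n(U-\psi_n)^2}{4\kappa}.$$

The last expression does not exceed the second term. So $L_+f>0$ for $n\ge1$.

To obtain (i)–(iii), introduce

$$j=1/\kappa,\quad k=j\psi_1^2,\quad s=u_1/\psi_1,\quad x=ks(3+s),\quad w=ks^2,\quad \rho=\tau-\sigma .$$

Equation (4) becomes $3-\sigma=3k-j+x$, and substitution gives

$$r=1+\rho-x,\quad c=\sigma-1-x-w,\quad Y=\frac{4x+2w}3,\quad D=\rho-\frac{\sigma+2j}3+\frac{2x}3+w .$$

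Furthermore,

$$\rho f_1=\tfrac j8\big[(1-\sigma)(U-\psi_1)+\sigma u_1\big].$$

If $\sigma\le1$, then $0\le U-\psi_1<u_1\le f_1$, so $\rho\le j/8$, with $j<10/3$. If $\sigma>1$, then $0<\psi_1-U<\kappa u_1$ and $f_1\ge7u_1/8$. In that case $S>2$, so $j<(3-\sigma)/2<1$, and

$$\rho\le(\sigma-1+3j)/7. \tag{A2}$$

In both cases $\rho<3/7$ and $\rho\le(\sigma+2j)/7$.

Assume $r>0$, so that $x<10/7$. From $\kappa=N(a)/2u_1<a^3/2u_1$ we get $x>2s^2(3+s)/(1+s)^3$. This function of $s$ increases and equals $40/27>10/7$ at $s=2$. Hence $s<2$ and $w<2x/5$.

(i) We have $-c<1+2x$, so

$$-cr<(1+2x)(10/7-x)\le(27/7)^2/8<2.$$

(ii) We may assume $D>0$. Since $D\le2x/3+w-\frac4{21}(\sigma+2j)$, it follows that $x>\frac5{28}(\sigma+2j)>\rho$. Thus $r<1$, and

$$D(1+r^2/2)<x+3w/2<Y.$$

(iii) Let $c>0$. Then $\sigma>1$ and $N'(a)<2\kappa$. So $u_1<N(a)/N'(a)<a/3$, that is, $s<1/2$. With $\Lambda=3a^2/\kappa=2+j-c$, we obtain

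$$x+2k=\frac{2+s}{3(1+s)}\Lambda>\frac59\Lambda,\qquad x+w=\frac{s(3+2s)}{3(1+s)^2}\Lambda<\frac8{27}\Lambda .$$

Now $D=1+\rho-x-2k-c$, and Eq. (A2) reads $\rho\le(c+x+w+3j)/7$. Since $\frac59-\frac8{189}>\frac12$,

$$D<1-\frac{6c}7+\frac{3j}7-\frac\Lambda2=-\frac{5c+j}{14}<0. \qquad ∎$$
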